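\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\def\T{{\mathrm{\scriptscriptstyle T}}}

\title{Sharp variance bounds and shortest confidence intervals for treatment effects in the finite population with arbitrarily many covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Covariates can shorten a confidence interval in a randomized experiment by improving the estimator and by tightening the bound on its unidentifiable variance. We determine the combined limit of these two gains, with no restriction on the number of covariates. Coverage is required uniformly over all finite populations with bounded fourth moments. Length is evaluated under an arbitrary Gaussian working model with bounded variances and nondegenerate noise. For any fixed number of arms, the shortest asymptotic length is $2z\sigma_*/\sqrt N$, where $z$ is the usual normal quantile and $\sigma_*^2$ is given by a matrix formula and a semidefinite program. The lower bound applies to every procedure, and we construct an interval that attains it. For a linear working model with $p$ Gaussian covariates and $p/N\to\gamma\in(0,\infty)$, the bound is explicit. The sharp covariate bound on the unidentifiable term remains fully usable if and only if $\gamma\le1$, although the regression functions cannot be estimated consistently for any $\gamma>0$.
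\end{abstract}

\section{Introduction}

In the finite population approach to randomized experiments, potential outcomes are fixed numbers and inference rests on the random assignment alone. The variance of a treatment effect estimator then involves products of outcomes that are never observed together, so confidence intervals must use an upper bound for it \citep{neyman}. For the difference in means, \citet{robins} and \citet{agl} found the best bound that depends on the marginal distributions of the outcomes. \citet{gao} treated more than two arms.

Covariates can tighten this bound. \citet{dfm} and \citet{mg} applied it to regression residuals. \citet{wwmz}, whose paper is our starting point, derived the sharp bound given the conditional distributions of the outcomes. They estimated it when the covariate takes somewhat fewer than $\sqrt N$ values, where $N$ is the population size. \citet{hms} optimized over quadratic bounds for a given linear estimator.

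Covariates can also improve the estimator. Randomization theory for regression on $p$ covariates covers fixed $p$ \citep{lin}, $p$ up to about $N^{2/3}$ \citep{leiding}, and sparse fits \citep{bloniarz}. \citet{lyw} reached $p<N$ with a debiased estimator. They make no optimality claim, and they leave open how to gain precision when $p$ is of order $N$ and the signal is weak. \citet{song} gave finite-sample intervals, based on concentration inequalities and population quantities, that allow $p>N$.

Both lines of work aim at one question: how short can a valid interval be, given the covariates? To make it precise, we call an interval \emph{honest} if its randomization coverage holds uniformly over finite populations with bounded fourth moments. Its length must be judged on populations in which the covariates carry information. As in model-assisted survey sampling \citep{gj,isaki}, we describe those by a working model. Ours is Gaussian, with a covariance matrix that may depend on the covariates in any way. It covers strata of any size, linear models of any dimension, and kernel models. Coverage never relies on it.

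Our first contribution answers the question for every such model with bounded variances and nondegenerate noise. We define a variance $\sigma_*^2$ and prove that no honest interval is asymptotically shorter than the normal interval with this variance (Theorem \ref{thm:lower}). Competitors may use nonlinear or biased estimators and need not be of Wald type. We then construct an honest interval of that length (Theorem \ref{thm:upper}). Neither theorem has a condition on dimension, sparsity, smoothness or leverage. Both allow several arms, and so include factorial experiments.

Our second contribution evaluates $\sigma_*^2$ in a linear model with $p/N\to\gamma\in(0,\infty)$ (Theorems \ref{thm:loo} and \ref{thm:prop}). Covariates give a strict gain for every $\gamma$ and every signal strength. For $\gamma\le1$, the unidentifiable term can be bounded as sharply as if the regression functions were known, even when each arm has fewer than $p$ units. For $\gamma>1$, every honest procedure pays an explicit extra price.

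Several ingredients are borrowed. Minimizing model-averaged variance over unbiased linear estimators is classical; see \citet{sa} for experiments. The matrices $B$ below are the slack matrices of \citet{hms}, and the associated program resembles minimum trace factor analysis \citep{saunderson}. Leave-one-out adjustment is studied by \citet{wu}. In a superpopulation with $p$ proportional to $N$, \citet{wager} related the variance of adjusted estimators, including ridge, to prediction error. What is new here is the lower bound over all honest procedures, its attainment for arbitrary covariates, and the threshold at $p=N$.

Section \ref{sec:general} gives the bound and the interval. Section \ref{sec:prop} treats proportionally many covariates, and Section \ref{sec:disc} discusses the scope of the results. All proofs are in the Appendix.

\section{Sharp variance bound for arbitrary covariates}\label{sec:general}

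\subsection{Preliminaries}

There are $N$ units, all with known covariates, and a fixed number $J\ge2$ of arms. A \emph{cell} is a pair $a=(i,t)$ of a unit and an arm, and $y=(y_{it})\in\mathbb R^{NJ}$ lists the potential outcomes. For a fixed nonzero $c\in\mathbb R^J$, the parameter is
\[
\theta=\frac1N\sum_{i,t}c_ty_{it}=\frac{u^\T y}{N},\qquad u_{it}=c_t .
\]
The average treatment effect corresponds to $J=2$ and $c=(1,-1)^\T$.

Let $T_i$ be the arm of unit $i$, with $T_i=0$ if the unit is not enrolled. Let $\pi_1,\dots,\pi_J$ have sum at most one and be bounded below by a constant $\pi_{\min}>0$. We consider two designs. Under \emph{independent assignment}, the $T_i$ are independent and $\PP(T_i=t)=\pi_t$. Under \emph{complete randomization}, disjoint groups of sizes $N\pi_t$ are chosen uniformly at random.

Put $Z_{it}=1\{T_i=t\}$ and let $S=\{a:Z_a=1\}$ be the set of observed cells. We also write $Z$ for the diagonal matrix with entries $Z_a$. For $a=(i,t)$ and a vector $x$, put
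\[
\pi_a=\pi_t,\qquad \xi_a=Z_a/\pi_a-1,\qquad \hat x_a=Z_ax_a/\pi_a .
\]
The symbol $\circ$ denotes the entrywise product, $\|\cdot\|$ the Euclidean or operator norm, and $\|x\|_C^2=x^\T Cx$.

An interval $I_N$ may depend on the covariates, the assignment, $y_S$ and auxiliary randomness. Fix $\alpha\in(0,1)$ and put $z=\Phi^{-1}(1-\alpha/2)$. A sequence of intervals is \emph{honest} if, for every $L<\infty$,
\[
\liminf_{N\to\infty}\ \inf_{y\in\mathcal Y_N(L)}\PP(\theta\in I_N)\ge1-\alpha,
\qquad \mathcal Y_N(L)=\Big\{y:\sum_ay_a^4\le LN\Big\}.
\]
Here $y$ is fixed. The \emph{working model}, used to evaluate the length $|I_N|$, draws $y$ from $\mathcal N(0,C)$ independently of the assignment. The matrix $C=C_N$ is determined by the covariates.

\begin{condition}\label{cond}
There is a constant $\kappa$, free of $N$, such that $C\succeq\kappa^{-1}I$ and $\max_aC_{aa}\le\kappa$.
\end{condition}

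For instance, $y_{it}$ may be the value at the covariates of unit $i$ of a Gaussian process with bounded variance, plus independent noise of fixed positive variance. The processes of different arms may be correlated and may include intercepts. The norm of $C$ may be of order $N$.

\subsection{The sharp bound}

Let $G$ be the matrix equal to $(C_{SS})^{-1}$ on $S\times S$ and zero elsewhere. For either design, define
\[
M=\E G,\qquad v=u^\T(M^{-1}-C)u,
\]
with the expectation taken under independent assignment. By Lemma \ref{lem:opt} in the Appendix, $v/N^2$ is the smallest model-averaged variance of an unbiased linear estimator under independent assignment.

Call an entry of a matrix \emph{hidden} if it joins two different cells of the same unit. The hidden entries of $C$ do not affect the law of the data. Let $\mathcal H$ be the space of symmetric matrices supported on hidden entries. For $r\ge0$ put
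\begin{equation}\label{eq:primal}
\beta_N(r)=\max\big\{-u^\T\Gamma u:\ \Gamma\in\mathcal H,\ E\succeq0,\ C+\Gamma+E\succeq0,\ \tr E\le r\big\},
\end{equation}
and define
\begin{equation}\label{eq:sigma}
\sigma_N^2(r)=\frac{v+\beta_N(r)}{N},\qquad
\sigma_*^2=\lim_{r\to\infty}\limsup_{N\to\infty}\sigma_N^2(r).
\end{equation}
The outer limit is monotone, and it is finite by Lemma \ref{lem:dual} below.

When $r=0$, program \eqref{eq:primal} searches over the covariance matrices that agree with $C$ outside the hidden entries. The slack $E$ also admits changes too small to be detected with certainty. With it, the theorems need no regularity condition on the program. Without covariates, if units are independent and the two arms have variances $\sigma_1^2,\sigma_2^2$, then for the average treatment effect
\[
\sigma_*^2=\sigma_1^2/\pi_1+\sigma_2^2/\pi_2-(\sigma_1-\sigma_2)^2 .
\]
This is the bound of \citet{agl} for normal marginals.

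\begin{theorem}\label{thm:lower}
Assume Condition \ref{cond}, and let $I_N$ be honest under either design. If $\sqrt N|I_N|\le\ell+o_P(1)$ under the working model for a constant $\ell$, then $\ell\ge2z\sigma_*$.

Moreover, for every $\epsilon>0$ there are Gaussian laws for $y$, not depending on $I_N$, under which $\limsup\sqrt N\,\E|I_N|\ge2z\sigma_*-\epsilon$ and the law of the data has bounded Kullback--Leibler divergence from its law under the working model.
\end{theorem}

The statement on expected length needs nearby laws because expected length can be reduced at a single law, even for a normal mean \citep{pratt}.

\begin{example}\label{ex:strata}
Let $J=2$ and $c=(1,-1)^\T$, and divide the units into strata of fixed size $k\ge2$. In arm $t$, let the outcome be a stratum effect of variance $s_t^2$ plus noise of variance $\sigma_t^2>0$, all independent. For fixed $\pi_t$ and $n_t\sim{\rm Bin}(k,\pi_t)$,
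\[
\sigma_*^2=\sum_{t=1}^2\left[\frac{k}{\E\{n_t/(\sigma_t^2+s_t^2n_t)\}}-ks_t^2\right]-(\sigma_1-\sigma_2)^2 .
\]
The last term is the within-stratum quantile coupling term of \citet{wwmz}, evaluated at the conditional laws of the model. It is thus usable with $N/2$ strata.
\end{example}

\subsection{Attaining the bound with a confidence interval}\label{sec:proc}

Let $\mathcal B$ be the set of positive semidefinite matrices whose hidden entries agree with those of $uu^\T$. Write $A^o$ for a matrix $A$ with its hidden entries set to zero, and put
\[
U(x,x')=-\sum_i\sum_{s\ne t}c_sc_tx_{is}x'_{it},\qquad U(x)=U(x,x).
\]
The form $U$ is the unidentifiable part of the variance. Every $B\in\mathcal B$ bounds it, because
\begin{equation}\label{eq:cert}
y^\T B^oy=U(y)+y^\T By\ge U(y).
\end{equation}

\begin{lemma}\label{lem:dual}
Assume Condition \ref{cond}. For $r>0$, $\beta_N(r)=\min_{B\in\mathcal B}\{\tr(BC)+r\|B\|\}$. Moreover, $\sigma_*<\infty$, and there are $B=B_N\in\mathcal B$ such that
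\[
\limsup\,\{v+\tr(BC)\}/N\le\sigma_*^2,\qquad \|C^{1/2}BC^{1/2}\|=o(N).
\]
In particular, $\tr B=O(N)$ and $\|B\|=o(N)$.
\end{lemma}

Fix such matrices, and put
\[
\delta=(\log N)^{-1/4},\quad \lambda=(\log N)^{3/2},\quad m=\lceil(\log N)^{4/5}\rceil,\quad \Lambda=(\delta+\|B\|/N)^{-1/10}.
\]
Then $\Lambda\to\infty$. We first describe the interval under independent assignment. A small subsample removes the large eigenvalues of $C$. A short iteration then approximates the optimal weights while keeping every weight small.

\medskip\noindent\emph{Step 1: pilot.}
At the analysis stage, put each unit in a pilot sample independently with probability $\delta$. Let $P$ be the cells of the pilot units, $R$ the other cells, and $S_0=S\cap P$. Let $\F$ be generated by $P$ and the assignments of the pilot units. Put
\[
C^\circ=C_{RR}-C_{RS_0}C_{S_0S_0}^{-1}C_{S_0R}.
\]
Let $f$ be the prediction $C_{RS_0}C_{S_0S_0}^{-1}y_{S_0}$ with entries truncated to $[-\log N,\log N]$, and put $x=y_R-f$.

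\medskip\noindent\emph{Step 2: weights.}
In this step vectors are indexed by $R$ and expectations are conditional on $\F$. Let $1/\eta_1,\dots,1/\eta_m$ be the zeros of the Chebyshev polynomial of degree $m$ for the interval $[\kappa^{-1},\lambda]$. If $\|C^\circ\|>\lambda$, set all $\eta_l=0$ instead. Starting from $e_0=\xi\circ u$, define
\begin{equation}\label{eq:iter}
e_l=e_{l-1}+Zg_l,\qquad g_l=\eta_l(\nu_l-C^\circ e_{l-1}),\qquad \nu_{l,a}=\E\{(C^\circ e_{l-1})_a\mid Z_a=1\}.
\end{equation}
Each $e_l$ has mean zero, and $u+e_l$ is supported on observed cells. Put $e=e_m$ and $Q=\E(ee^\T)$. Also put $F_m=I$ and $F_k=(I-\eta_mZC^\circ)\cdots(I-\eta_{k+1}ZC^\circ)$ for $0\le k<m$. For a fixed vector $x'$, define the seminorm
\[
\rho(x')=\Big(\E\max_k\|F_k^\T x'\|_\infty^8\Big)^{1/8}.
\]

\medskip\noindent\emph{Step 3: estimators.}
For a symmetric matrix $A$, the statistic
\[
[A](x)=\sum_{a,b\text{ in different units}}A_{ab}\hat x_a\hat x_b+\sum_aA_{aa}Z_ax_a^2/\pi_a
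\]
is unbiased for $x^\T A^ox$. Define
\begin{align*}
N\hat\theta&=u_P^\T\hat y_P+u_R^\T f+(u_R+e)^\T x,\\
N\hat\sigma^2&=[Q](x)+[B](y)-2U(\hat x,f)-U(f).
\end{align*}

\medskip\noindent\emph{Step 4: checks.}
An unfavorable population could give a few units a large influence. We therefore check that
\begin{equation}\label{eq:checks}
\rho(\hat x)\le N^{1/3}\qquad\text{and}\qquad\sum_{a\in S}B_{aa}y_a^4\le\Lambda N,
\end{equation}
and report
\begin{equation}\label{eq:ci}
I_N=\begin{cases}
\hat\theta\pm zN^{-1/2}\{\max(\hat\sigma^2,0)+\Lambda^{-1}\}^{1/2}&\text{if \eqref{eq:checks} holds},\\
u^\T\hat y/N\pm\Lambda N^{-1/2}&\text{otherwise}.
\end{cases}
\end{equation}

Under complete randomization we first thin the data, in the spirit of the coupling of \citet{hajek}. Put $\pi_t'=(1-N^{-1/3})\pi_t$, and draw the group sizes of an independent assignment with these probabilities. Keep uniform subsamples of those sizes from the arms, and apply the four steps with $\pi'$ in place of $\pi$. If an arm is too small, report any interval.

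\begin{theorem}\label{thm:upper}
Under Condition \ref{cond} and either design, the interval \eqref{eq:ci} is honest, and
\[
\sqrt N|I_N|\le2z\sigma_*+o_P(1)
\]
under the working model. The length bound also holds whenever $y=A\zeta$, where $A$ is deterministic, $AA^\T\preceq C$, and $\zeta$ has independent, standardized, uniformly sub-Gaussian entries.
\end{theorem}

Theorems \ref{thm:lower} and \ref{thm:upper} together show that $2z\sigma_*$ is the exact optimum. The working model may also be chosen from the pilot, for example from a grid of variance components.

\begin{corollary}\label{cor}
Fix finitely many sequences of working models satisfying Condition \ref{cond}, and build their intervals with a common thinning and pilot. The interval selected by any rule based on the pilot data is honest. If the rule selects one model with probability tending to one, the length bound of Theorem \ref{thm:upper} for that model applies.
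\end{corollary}

\section{Sharp variance bound with proportionally many covariates}\label{sec:prop}

\subsection{A formula in terms of prediction errors}

Consider independent assignment. Let $f_i\in\mathbb R^J$ and $h_i\in\mathbb R^{J\times J}$ be the mean and covariance of $(y_{it})_t$ under the working model, given the observed outcomes of the other units. The matrix $h_i$ depends on the assignment but not on the outcomes. The leave-one-out estimator is
\[
\hat\theta_{\rm loo}=\frac1N\sum_{i,t}c_t\Big\{f_{it}+\frac{Z_{it}}{\pi_t}(y_{it}-f_{it})\Big\}.
\]

\begin{theorem}\label{thm:loo}
Assume Condition \ref{cond} and $\sum_i\E\|h_i-\E h_i\|^2=o(N)$. Then
\[
\frac vN=\frac1N\sum_i\E\Big(\sum_t\frac{c_t^2h_{i,tt}}{\pi_t}-c^\T h_ic\Big)+o(1),
\]
and $N\,\E(\hat\theta_{\rm loo}-\theta)^2=v/N+o(1)$ under the working model.
\end{theorem}

This is Neyman's variance formula with out-of-sample prediction errors in place of the outcomes.

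\subsection{The linear model and the threshold at $p=N$}

Let $J=2$ and $c=(1,-1)^\T$. Suppose that the $\pi_t$ converge, and use the same letters for their limits. Draw the covariates $X_1,\dots,X_N$ independently from $\mathcal N(0,I_p)$, with $p/N\to\gamma\in(0,\infty)$, and then hold them fixed. The working model is
\[
y_{it}=X_i^\T\vartheta_t+\varepsilon_{it}.
\]
The pairs $(\vartheta_{1j},\vartheta_{2j})$ are independent $\mathcal N(0,\Sigma/p)$, with $\Sigma$ positive definite. The errors are independent $\mathcal N(0,\sigma_t^2)$ with $\sigma_t>0$. Here $\hat\theta_{\rm loo}$ is a leave-one-out ridge adjustment.

\begin{theorem}\label{thm:prop}
For almost every sequence of covariate matrices, Condition \ref{cond} and the hypothesis of Theorem \ref{thm:loo} hold, and
\begin{equation}\label{eq:explicit}
\sigma_*^2=\sum_{t=1}^2\frac{\sigma_t^2+H_{tt}}{\pi_t}-c^\T Hc-(\sigma_1-\sigma_2)^2+2\Delta_\gamma .
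\end{equation}
Here $H$ is the unique positive definite solution of
\begin{equation}\label{eq:fixed}
H^{-1}=\Sigma^{-1}+\diag\Big\{\frac{\pi_t}{\gamma(\sigma_t^2+H_{tt})}\Big\}_{t=1,2},
\end{equation}
and, with $\ell_\gamma=\{\max(1-\gamma^{-1/2},0)\}^2$,
\[
\Delta_\gamma=\sqrt{(\sigma_1^2+\ell_\gamma\Sigma_{11})(\sigma_2^2+\ell_\gamma\Sigma_{22})}-\ell_\gamma\Sigma_{12}-\sigma_1\sigma_2 .
\]
We have $\Delta_\gamma=0$ for $\gamma\le1$ and $\Delta_\gamma>0$ for $\gamma>1$. For every $\gamma$, $\sigma_*^2$ is strictly smaller than the sharp bound without covariates, $\sum_ts_t^2/\pi_t-(s_1-s_2)^2$, where $s_t^2=\sigma_t^2+\Sigma_{tt}$.
\end{theorem}

The terms in $H$ are the cost of learning the regression functions, and $H$ is nonzero for every $\gamma>0$. The term $(\sigma_1-\sigma_2)^2$ is what the conditional quantile coupling of \citet{wwmz} gives for the residuals when those functions are known. The term $2\Delta_\gamma$ is the part of that gain which no honest procedure can keep. It appears when $p>N$ because the Gram matrix of the covariates is then nonsingular, so part of the signal cannot be told apart from noise.

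For example, take $\pi_t=1/2$, $\sigma_t=1$ and $\Sigma=4I$. The bound without covariates is $20$. Formula \eqref{eq:explicit} gives $5.40$, $9.12$ and $13.22$ for $\gamma=1/4$, $1$ and $4$.

\section{Discussion}\label{sec:disc}

We have found the shortest honest interval for a treatment contrast under any Gaussian working model satisfying Condition \ref{cond}. The result has three limits.

First, optimality refers to Gaussian working models. By Theorem \ref{thm:upper} these are least favorable in a larger class with the same covariance. At a particular non-Gaussian law, such as one with binary outcomes, the quantile bounds of \citet{agl} and \citet{wwmz} can do better. The optimum for such laws with many covariates remains open.

Second, the construction in Section \ref{sec:proc} is designed to prove attainability without conditions on the covariates. Its remainders vanish at logarithmic or slower rates, and we have not studied its finite-sample behavior.

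Third, the design is given. Designs that balance many covariates may permit shorter intervals.

\appendix
\renewcommand{\thesection}{S\arabic{section}}
\numberwithin{equation}{section}

\section*{Appendix}
Section \ref{s:lemmas} proves Lemma \ref{lem:dual} and the auxiliary lemmas. Sections \ref{s:lower}--\ref{s:prop} prove the four theorems. The letter $K$ denotes a constant free of $N$, which may change from line to line. We write $N^{o(1)}$ for a deterministic bound of the form $(\log N)^{Km}$, and we take $N$ large. Assignment is independent unless stated otherwise.

\section{Auxiliary lemmas}\label{s:lemmas}

Independence across units and Condition \ref{cond} give, for every fixed vector $x$,
\begin{equation}\label{eq:ht}
\E\|\xi\circ x\|_C^2\le K\|x\|^2 .
\end{equation}
Let $\mathcal W$ be the set of square integrable random vectors $w$ that are supported on $S$ and have mean $u$. They may depend on the assignment and on auxiliary randomness. The matrix $M$ is invertible because $x^\T Gx\ge\|x_S\|^2/\|C\|$. Put
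\[
w^*=GM^{-1}u,\qquad e^*=w^*-u,\qquad \mu=(M^{-1}-C)u .
\]

\begin{lemma}\label{lem:opt}
We have $w^*\in\mathcal W$ and $(Ce^*)_S=\mu_S$. For every $w\in\mathcal W$,
\begin{equation}\label{eq:pyth}
\E\|w-u\|_C^2=v+\E\|w-w^*\|_C^2 .
\end{equation}
Moreover, $0\le v\le KN$ and $\|\mu\|^2\le KN$.
\end{lemma}

\begin{proof}
The first two claims follow from the definition of $G$. Since $\E e^*=0$,
\[
\E\|e^*\|_C^2=\E(w^{*\T}Ce^*)=\E(w^{*\T}\mu)=v.
\]
For $w\in\mathcal W$ we have $\E(w-w^*)^\T Ce^*=\E(w-w^*)^\T\mu=0$, which gives \eqref{eq:pyth}. The argument applies with any vector $x$ in place of $u$. Taking $w=\hat x$ and using \eqref{eq:ht} shows that $0\preceq M^{-1}-C\preceq KI$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
If $(\Gamma,E)$ is feasible in \eqref{eq:primal}, then $C+\Gamma+E$ is positive semidefinite with diagonal at most $\kappa+r$. Hence
\begin{equation}\label{eq:gamma}
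|\Gamma_{ab}|\le2(\kappa+r),
\end{equation}
and the maximum is attained. With multipliers $B\succeq0$ and $b\ge0$, the Lagrangian is
\[
-u^\T\Gamma u+\tr\{B(C+\Gamma+E)\}+b(r-\tr E).
\]
Its supremum over $\Gamma\in\mathcal H$ and $E\succeq0$ is finite exactly when $B\in\mathcal B$ and $B\preceq bI$, and it then equals $\tr(BC)+br$. The point $\Gamma=0$, with $E$ a small positive multiple of $I$, is strictly feasible. Slater's theorem gives the dual formula.

The choice $B=I_N\otimes cc^\T$ gives $\beta_N(r)\le K(N+r)$, so $\sigma_*<\infty$. Choose $r_N\to\infty$ with $r_N\le N$, so slowly that $\limsup\sigma_N^2(r_N)\le\sigma_*^2$. A dual minimizer $B'$ for $r_N$ has $\tr(B'C)\le KN$ and $\|B'\|\le KN/r_N$.

Put $k=\lfloor\sqrt{r_N}\rfloor$. Separating the $k$ largest eigenvalues of $C^{1/2}B'C^{1/2}$ writes $B'=B_1+B_2$, with both parts positive semidefinite, $B_2$ of rank at most $k$, and $\|C^{1/2}B_1C^{1/2}\|\le KN/k$. Then $\tr B_2\le k\|B'\|=o(N)$. Let $B_3$ keep the within-unit blocks of $B_2$ and be zero elsewhere. It is positive semidefinite, and $\|C^{1/2}B_3C^{1/2}\|\le\tr(B_3C)\le J\kappa\tr B_2=o(N)$. So $B=B_1+B_3$ has the required properties. The last claim follows from $C\succeq\kappa^{-1}I$.
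\end{proof}

The matrix $C^\circ$ also satisfies Condition \ref{cond}. Let $v^\circ$ and $e^\circ$ be the analogues of $v$ and $e^*$ for the cells $R$ and the matrix $C^\circ$, conditionally on $\F$.

\begin{lemma}\label{lem:pilot}
(a) $\PP(\|C^\circ\|>\lambda)\to0$.
(b) For any function $Y$ of the assignment with values in an inner product space, $\E\|\E(Y\mid\F)-\E Y\|^2\le\delta\,\E\|Y-\E Y\|^2$.
(c) $\E v^\circ\le v+o(N)$.
\end{lemma}

\begin{proof}
(a) This is the usual argument for Nystr\"om approximation \citep{bach}. Let $\phi_a$ be column $a$ of $(C+\lambda I)^{-1/2}C^{1/2}$, so that $\|\phi_a\|^2\le\kappa/\lambda$. The matrix $A=\sum_{a\in S_0}\phi_a\phi_a^\T/(\delta\pi_a)$ is a sum over units of independent positive semidefinite matrices of norm at most $K/(\lambda\delta)$. Its mean is $C(C+\lambda I)^{-1}\preceq I$. The matrix Bernstein inequality \citep{tropp} gives
\[
\PP(\|A-\E A\|>1/2)\le2NJ\exp(-\lambda\delta/K)\to0 .
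\]
Suppose that $\|A-\E A\|\le1/2$. Let $\Pi_0$ project onto the orthogonal complement of the columns of $C^{1/2}$ indexed by $S_0$. For $x$ in its range, $A$ annihilates $(C+\lambda I)^{1/2}x$, so $x^\T Cx\le x^\T(C+\lambda I)x/2$. Thus $\|\Pi_0C\Pi_0\|\le\lambda$. Finally, $C^\circ$ is a principal submatrix of $C^{1/2}\Pi_0C^{1/2}$, whose norm is $\|\Pi_0C\Pi_0\|$.

(b) Take the Hoeffding decomposition of $Y-\E Y$ into orthogonal terms indexed by nonempty sets of units. Conditioning on $\F$ keeps the terms whose set lies in the pilot. Each is kept with probability at most $\delta$.

(c) Put $\bar e=\E(e^*\mid\F)$, so that $\E\|\bar e\|^2\le\kappa\delta v$ by (b). The vector
\[
u_R+(e^*-\bar e)_R-(\xi\circ\bar e)_R=w_R^*-\{(1+\xi)\circ\bar e\}_R
\]
is supported on observed cells and has conditional mean $u_R$. By the variational formula for a Schur complement, $\|x_R\|_{C^\circ}\le\|x\|_C$ whenever $x$ vanishes on $P\setminus S_0$. This applies to $e^*-\bar e$, since both terms equal $-u$ there. Also $\E\|e^*-\bar e\|_C^2\le v$. Lemma \ref{lem:opt} and \eqref{eq:ht}, applied to $C^\circ$, now give $(\E v^\circ)^{1/2}\le v^{1/2}+K(\delta v)^{1/2}$.
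\end{proof}

The next two lemmas are conditional on $\F$, and their bounds are uniform over the pilot.

\begin{lemma}\label{lem:weights}
We have $\|Q\|\le N^{o(1)}$. If $\|C^\circ\|\le\lambda$, then
\[
\tr(QC^\circ)=\E\|e\|_{C^\circ}^2=v^\circ+o(N),\qquad \var(\|e\|_{C^\circ}^2)\le N^{1+o(1)}.
\]
\end{lemma}

\begin{proof}
Put $e_{-1}=-u$ and $g_{0,a}=u_a/\pi_a$, so that $e_0=e_{-1}+Zg_0$. With the $\nu_l$ held fixed, \eqref{eq:iter} defines $e_l$ and $g_l$ as functions of an arbitrary diagonal matrix $Z$. For a diagonal matrix $\Delta$, the difference $d_l=e_l(Z+\Delta)-e_l(Z)$ satisfies
\[
d_l=(I-\eta_lZC^\circ-\eta_l\Delta C^\circ)d_{l-1}+\Delta g_l(Z),\qquad d_{-1}=0.
\]
Multiplying out, $d_l$ is a sum over $j\le l$ of $2^{l-j}$ terms
\begin{equation}\label{eq:word}
A_0\Delta A_1\Delta\cdots A_s\Delta g_j(Z),\qquad s\le l-j,\qquad\prod_k\max(1,\|A_k\|)\le(1+\kappa\lambda)^{l-j}.
\end{equation}
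The $A_k$ depend on $Z$ but not on $\Delta$. When $l=m$, the matrix $A_0$ is one of $F_0,\dots,F_m$.

For each unit $i$, let $\Delta_i$ be any diagonal matrix supported on that unit, with entries in $[-1,1]$. Let $\nabla_l$ be the matrix with columns $e_l(Z+\Delta_i)-e_l(Z)$. The vectors $\Delta_iA_1\cdots\Delta_ig_j$ have disjoint supports as $i$ varies. So, with $b=(\log N)^2\ge2(1+\kappa\lambda)$,
\begin{equation}\label{eq:jac}
\|\nabla_l\|\le\sqrt J\sum_{j\le l}b^{l-j}\|g_j\|_\infty .
\end{equation}

We use the following inequality \citep[Theorem 2]{bblm}. If $Y$ is a function of independent variables and $Y^{(i)}$ results from resampling the $i$th, then for $q\ge2$
\[
\|Y-\E Y\|_{L^q}\le K\sqrt q\,\Big\|\Big\{\sum_i(Y-Y^{(i)})^2\Big\}^{1/2}\Big\|_{L^q}.
\]
Take $q=\log N$ and $Y=\eta_l(C^\circ e_{l-1})_a$. This variable has mean zero, and the square root on the right is at most $\kappa\lambda\|\nabla_{l-1}\|$. Also $|\eta_l\nu_{l,a}|\le\E|Y|/\pi_{\min}$. A maximum over $NJ$ coordinates increases an $L^q$ norm by at most a constant factor. Since $\sqrt q\,\lambda=b$, the $L^q$ norms $\chi_l$ of $\|g_l\|_\infty$ satisfy $\chi_l\le K\sum_{j<l}b^{l-j}\chi_j$. By induction, $\chi_l\le(Kb)^{l+1}$. Consequently, for any fixed $K_0$, the variable
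\[
\Theta=(K_0b)^m\sum_{j\le m}\|g_j\|_\infty
\]
has $L^8$ norm $N^{o(1)}$. For large $K_0$ it bounds $\|\nabla_m\|$ and $\|e\|_\infty$.

The Efron--Stein inequality gives $\|Q\|\le\E\Theta^2$. Suppose now that $\|C^\circ\|\le\lambda$. Resampling unit $i$ changes $\|e\|_{C^\circ}^2$ by $2(\nabla_m^\T C^\circ e)_i+(\nabla_m^\T C^\circ\nabla_m)_{ii}$. The same inequality bounds its variance by $K\lambda^2N\,\E\Theta^4$.

It remains to compute the mean. Let $\mathcal V$ be the space of mean zero random vectors supported on observed cells, with inner product $\E(g^\T g')$. The orthogonal projection onto it is $(\Pi g)_a=Z_a\{g_a-\E(g_a\mid Z_a=1)\}$. On $\mathcal V$, the operator $\Pi C^\circ$ is self-adjoint with spectrum in $[\kappa^{-1},\lambda]$. Lemma \ref{lem:opt} gives $\Pi C^\circ e^\circ=0$, so
\[
e-e^\circ=\prod_{l=1}^m(I-\eta_l\Pi C^\circ)(e_0-e^\circ),\qquad e_0-e^\circ\in\mathcal V.
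\]
The standard Chebyshev bound is $|\prod_l(1-\eta_lt)|\le2\exp(-2m/\sqrt{\kappa\lambda})$ for $t\in[\kappa^{-1},\lambda]$, and this tends to zero. Since $\E\|e_0-e^\circ\|_{C^\circ}^2\le KN$, we get $\E\|e-e^\circ\|_{C^\circ}^2=o(N)$. Now apply \eqref{eq:pyth} to $C^\circ$.
\end{proof}

\begin{lemma}\label{lem:clt}
Let $x$ be fixed, $W=e^\T x$ and $s^2=x^\T Qx>0$. The Wasserstein distance from $W/s$ to $\mathcal N(0,1)$ is at most
$N^{o(1)}\rho(x)\,(\|x\|/s^2+\|x\|^2/s^3)$.
\end{lemma}

\begin{proof}
Put $\Psi=\max_k\|F_k^\T x\|_\infty$. Take two families $\Delta_i,\Delta_i'$ as in the preceding proof. Define $d_j=W(Z+\Delta_j)-W(Z)$, $\mathsf H_{ii}=0$, and for $i\ne j$
\[
\mathsf H_{ij}=W(Z+\Delta_i'+\Delta_j)-W(Z+\Delta_i')-W(Z+\Delta_j)+W(Z).
\]
We claim that, for $K_0$ large enough,
\begin{equation}\label{eq:diff}
\max(\|d\|_\infty,\|\mathsf H\|)\le\Theta\Psi,\qquad\max(\|d\|,\|\mathsf H\|_F)\le\Theta\|x\|,
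\end{equation}
where $\|\cdot\|_F$ is the Frobenius norm. For $d$ this follows directly from \eqref{eq:word} and \eqref{eq:jac}.

For $\mathsf H$, put $\Delta=\Delta_i'+\Delta_j$ in \eqref{eq:word} and expand. Only terms containing both $\Delta_i'$ and $\Delta_j$ remain in $\mathsf H_{ij}$. At each occurrence of $\Delta$, fix which of the two matrices is used and which of its $J$ diagonal entries. There are at most $(2J)^{m+1}$ choices. As a function of $(i,j)$, the resulting term is a product of factors depending on $i$ alone, factors depending on $j$ alone, and at least one entry of some $A_k$ that joins unit $i$ to unit $j$. It is therefore the $(i,j)$ entry of $D_1YD_2$, where $D_1,D_2$ are diagonal and $Y$ is an entrywise product of one or more submatrices of the $A_k$ or their transposes. One of $D_1,D_2$ contains a subvector of $A_0^\T x$ as a factor. That subvector has maximum norm at most $\Psi$ and Euclidean norm at most $\|A_0\|\|x\|$. Now use Schur's inequality $\|Y_1\circ Y_2\|\le\|Y_1\|\|Y_2\|$. Deleting the diagonal at most doubles the operator norm and does not increase the Frobenius norm. Summing over terms proves \eqref{eq:diff}.

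Let $T'$ be an independent copy of the assignment $T$ of the $n$ remaining units. Let $T^A$ use $T'$ on a set $A$ of units and $T$ elsewhere. Put
\[
d_j^A=W(T^{A\cup\{j\}})-W(T^A),\qquad d=d^\emptyset,\qquad Y_A=d^\T d^A .
\]
Theorem 2.2 of \citet{chatterjee}, with the triangle inequality, bounds the Wasserstein distance by
\[
\frac1{2s^2}\sum_{|A|<n}\frac{\var(Y_A)^{1/2}}{\binom n{|A|}(n-|A|)}+\frac1{2s^3}\sum_j\E|d_j|^3 .
\]
The weights in the first sum total at most $1+\log N$. By \eqref{eq:diff}, the second sum is at most $\E(\Theta^3\Psi)\|x\|^2\le N^{o(1)}\rho(x)\|x\|^2$.

To bound $\var(Y_A)$, resample the pair $(T_i,T_i')$. For $j\ne i$, this changes $d_j$ and $d_j^A$ by entries $\mathsf H_{ij}$ and $\mathsf H^A_{ij}$ of matrices as above, based at $T$ and $T^A$. So $Y_A$ changes by
\[
(\mathsf Hd^A)_i+(\mathsf H^Ad)_i+\sum_j\mathsf H_{ij}\mathsf H_{ij}^A,
\]
plus the difference of two variables distributed as $d_id_i^A$. By the Efron--Stein inequality,
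\[
\var(Y_A)\le K\,\E\big(\|\mathsf H\|^2\|d^A\|^2+\|\mathsf H^A\|^2\|d\|^2+\|\mathsf H\|^2\|\mathsf H^A\|_F^2+\|d\|_\infty^2\|d^A\|^2\big).
\]
Since $T^A$ has the law of $T$, \eqref{eq:diff} and H\"older's inequality bound this by $N^{o(1)}\rho(x)^2\|x\|^2$.
\end{proof}

\begin{lemma}\label{lem:shell}
Unconditionally, $\tr(QC^\circ)=v+o_P(N)$, $\|e^*\|_C^2=v+o_P(N)$ and $\mu^\T e^*=o_P(N)$.
\end{lemma}

\begin{proof}
Put $\bar v=\tr(QC^\circ)$. If $\|C^\circ\|>\lambda$, then $e=e_0$ and $\bar v\le KN$. That event therefore contributes $o(N)$ to the expectations of $\bar v$ and $\|e\|_{C^\circ}^2$. Lemmas \ref{lem:pilot} and \ref{lem:weights} give
\begin{equation}\label{eq:vbar}
\E\bar v\le v+o(N),\qquad \E(\|e\|_{C^\circ}-\bar v^{1/2})^2\le\E\big|\|e\|_{C^\circ}^2-\bar v\big|=o(N).
\end{equation}
Define $\tilde e\in\mathbb R^{NJ}$ by $\tilde e^\T y=e^\T(y_R-C_{RS_0}C_{S_0S_0}^{-1}y_{S_0})$ for all $y$. Then $\tilde e_R=e$ and $\|\tilde e\|_C=\|e\|_{C^\circ}$. Let $e'$ equal $\xi\circ u$ on $P$ and zero elsewhere, so that $\E\|e'\|_C^2\le K\delta N$. The vector $u+\tilde e+e'$ belongs to $\mathcal W$. By \eqref{eq:pyth} and \eqref{eq:vbar},
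\begin{equation}\label{eq:close}
\E\|\tilde e-e^*\|_C^2=o(N).
\end{equation}

Put $Y=\|e^*\|_C$. By \eqref{eq:vbar} and \eqref{eq:close}, $\E(Y-\bar v^{1/2})^2=o(N)$. As $\bar v$ is $\F$-measurable, $\E\var(Y\mid\F)=o(N)$. Lemma \ref{lem:pilot}(b) gives $\var\{\E(Y\mid\F)\}\le\delta v$. Hence $\var(Y)=o(N)$. Since $\E Y^2=v\le KN$, the first two claims follow.

For the third, write $\mu^\T e^*=\mu_P^\T e_P^*+\mu_R^\T(e_R^*-e)+\mu_R^\T e$ and recall that $\|\mu\|^2\le KN$. The three terms are $o_P(N)$, by $\E\|e_P^*\|^2\le\kappa\delta v$, by \eqref{eq:close}, and by $\|Q\|\le N^{o(1)}$, respectively.
\end{proof}

\begin{lemma}\label{lem:quad}
For fixed $A\succeq0$ and $x$, put $\omega=(\|A\|\sum_aA_{aa}x_a^4)^{1/2}$. Then
$\var\{[A](x)\}\le K(\omega^2+\omega\,x^\T Ax)$.
\end{lemma}

\begin{proof}
Put $\tilde A=\diag(x)A\diag(x)$. Then
\[
\|\tilde A\|_F^2\le\sum_{a,b}A_{ab}^2x_a^4=\sum_a(A^2)_{aa}x_a^4\le\omega^2 .
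\]
Let $A'$ be $\tilde A$ with its within-unit blocks removed, and let $\mathbf 1$ be the vector of ones. We have $[A](x)=(\mathbf 1+\xi)^\T A'(\mathbf 1+\xi)+\sum_a\tilde A_{aa}(1+\xi_a)$. Its variance is at most $K(\|\tilde A\|_F^2+\|A'\mathbf 1\|^2)$. Finally, $\|A'\mathbf 1\|\le\|\tilde A\mathbf 1\|+\sqrt J\,\omega$ and $\|\tilde A\mathbf 1\|^2\le\|\tilde A\|\,\mathbf 1^\T\tilde A\mathbf 1\le\omega\,x^\T Ax$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{s:lower}

We construct a prior that the data cannot separate from the working model, and under which $\theta$ has a large posterior variance. Fix $r>0$ and $\epsilon\in(0,1)$. Constants in this section may depend on both. Let $(\Gamma,E)$ attain \eqref{eq:primal}, and put
\[
\mu'=\mu-(1-\epsilon)\Gamma u,\qquad E'=E+\frac{\mu'\mu'^\T}{\epsilon N},\qquad C^\sharp=C+(1-\epsilon)\Gamma+E'.
\]
Then $C^\sharp\succeq\epsilon C$. By \eqref{eq:gamma} and Lemma \ref{lem:opt}, $\tr E'\le K$, so $C^\sharp$ has bounded diagonal. Write $\PP^\sharp$ for the law under which $y\sim\mathcal N(0,C^\sharp)$.

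\medskip\noindent\emph{The data laws are close.}
Since $\Gamma_{SS}=0$, the covariance of $y_S$ given $S$ is $C_{SS}+E'_{SS}$. The Kullback--Leibler divergence of the data law under $\PP^\sharp$ from that under the working model is thus at most $\E\tr(C_{SS}^{-1}E'_{SS})/2\le K$. For an event $A$ determined by the data and the auxiliary randomness, it follows that $\PP^\sharp(A)\le(K+\log2)/\log\{1/\PP(A)\}$. So events of vanishing probability under the working model have vanishing probability under $\PP^\sharp$.

\medskip\noindent\emph{The posterior variance.}
Under $\PP^\sharp$, the law of $N\theta$ given the data is normal with variance
\[
V(S)=\min\{\|w-u\|_{C^\sharp}^2:\ w\text{ supported on }S\}.
\]
Take any such $w$ and put $x=w-u$. From $w^\T\Gamma w=0$ we get $x^\T\Gamma x=\beta_N(r)-2u^\T\Gamma x$. The vector $x-e^*$ is supported on $S$. So convexity and Lemma \ref{lem:opt} give $\|x\|_C^2\ge\|e^*\|_C^2+2\mu^\T(x-e^*)$. Therefore
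\[
\|x\|_{C^\sharp}^2\ge\|e^*\|_C^2-2\mu^\T e^*+(1-\epsilon)\beta_N(r)+2\mu'^\T x+\frac{(\mu'^\T x)^2}{\epsilon N}.
\]
The last two terms sum to at least $-\epsilon N$. By Lemma \ref{lem:shell},
\begin{equation}\label{eq:post}
V(S)/N\ge(1-\epsilon)\sigma_N^2(r)-\epsilon-o_P(1).
\end{equation}

\medskip\noindent\emph{Complete randomization.}
Let $S_c$ be the observed set under this design. Obtain $S^-$ by deleting each of its cells independently with probability $N^{-1/3}$. With probability tending to one, every group of $S^-$ is smaller than the corresponding group of an independent assignment $S$. Both sets are uniform given their group sizes, so they can be coupled with $\PP(S^-\subset S)\to1$. As $V$ is decreasing, \eqref{eq:post} holds for $S^-$.

Now let $w$ attain $V(S_c)$. Restricting $w$ to $S^-$ and dividing by $1-N^{-1/3}$ shows that
\[
\E\{V(S^-)-V(S_c)\mid S_c\}\le KN^{-1/3}\|w\|^2\le KN^{-1/3}\{N+V(S_c)\},
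\]
where we used $C^\sharp\succeq\epsilon C$. The difference on the left is nonnegative. By Markov's inequality, \eqref{eq:post} holds for $S_c$ too.

\medskip\noindent\emph{Conclusion.}
We have $\PP^\sharp\{y\notin\mathcal Y_N(L)\}\le K/L$. Honesty for every $L$ therefore gives $\liminf\PP^\sharp(\theta\in I_N)\ge1-\alpha$. There is nothing to prove if $\sigma_*=0$, so let $0<s<\sigma_*$. Choose $r$ large and $\epsilon$ small. By \eqref{eq:post}, along a subsequence, $V\ge Ns^2$ with probability tending to one. Among intervals of given length, the centered one has the largest normal probability. Along this subsequence,
\[
1-\alpha-o(1)\le\E^\sharp\Big\{2\Phi\Big(\frac{\sqrt N|I_N|}{2s}\Big)-1\Big\}.
\]
If $\sqrt N|I_N|\le\ell+o_P(1)$ under the working model, the same holds under $\PP^\sharp$, and so $\ell\ge2zs$. Since $\Phi$ is concave on $[0,\infty)$, Jensen's inequality also gives $\limsup\sqrt N\,\E^\sharp|I_N|\ge2zs$. As $s<\sigma_*$ was arbitrary, both claims follow. \qed

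\section{Proof of Theorem \ref{thm:upper} and Corollary \ref{cor}}

\emph{Reduction to independent assignment.}
Under complete randomization, the thinning succeeds with probability tending to one. The retained assignment is thus within $o(1)$ in total variation of an independent assignment with probabilities $\pi'$. Also, deleting each entry of $w^*$ with probability $N^{-1/3}$ and dividing by $1-N^{-1/3}$ gives unbiased weights for $\pi'$. By \eqref{eq:pyth}, the value of $v$ for $\pi'$ is at most $v+KN^{2/3}$. The value $\beta_N(r)$ does not depend on $\pi$. So it suffices to treat independent assignment.

\medskip\noindent\emph{Coverage.}
Fix $L$ and $y\in\mathcal Y_N(L)$. Say that an event is \emph{likely} if its probability tends to one uniformly in $y$. For every pilot,
\[
\|x\|_\infty\le KN^{1/4},\qquad\|x\|^2+\sum_ax_a^4\le N^{1+o(1)}.
\]
Note that $\delta\le\Lambda^{-10}$, $\|B\|\le N\Lambda^{-10}$ and $\Lambda\le(\log N)^{1/40}$. We show that five events are likely.

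(i) The second interval in \eqref{eq:ci} contains $\theta$. This follows from Chebyshev's inequality.

(ii) $|U(y_P)|\le N\Lambda^{-2}$ and $|u_P^\T(\hat y-y)_P|\le\sqrt N\Lambda^{-2}$. This follows from $\E\|y_P\|^2\le K\delta N$.

(iii) $|[Q](x)-x^\T Q^ox|+2|U(\hat x-x,f)|\le N\Lambda^{-2}$. Given $\F$, both differences have mean zero. The first has variance at most $N^{3/2+o(1)}$, by Lemmas \ref{lem:weights} and \ref{lem:quad}. The second has variance at most $N^{1+o(1)}$.

(iv) $|\rho(\hat x)-\rho(x)|\le N^{3/10}$. The left side is at most $\rho(\xi\circ x)$. The matrices $F_k$ in the definition of $\rho$ use an independent copy of the assignment and have norm $N^{o(1)}$. Given them, Hoeffding's inequality shows that each entry of $F_k^\T(\xi\circ x)$ is sub-Gaussian with scale $N^{o(1)}\|x\|_\infty$. So $\rho(\xi\circ x)$ has $L^8$ norm at most $N^{1/4+o(1)}$.

(v) Either the second check in \eqref{eq:checks} fails, or $[B](y)\ge U(y)-3N\Lambda^{-2}$.

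To prove (v), put $b_a=\min(B_{aa}y_a^4,\Lambda N)$. Suppose first that $\sum_ab_a>\Lambda^2N$. The sum $\sum_{a\in S}b_a$ has mean at least $\pi_{\min}\Lambda^2N$ and variance at most $\Lambda N$ times its mean. The check then passes with probability at most $K/\Lambda$.

Suppose instead that $\sum_ab_a\le\Lambda^2N$. At most $\Lambda$ cells have $B_{aa}y_a^4>\Lambda N$. Let $y'$ be $y$ with these entries set to zero. If the check passes, none of them is observed, so $[B](y)=[B](y')$. Also $|U(y)-U(y')|\le K\Lambda\sqrt N$. Apply Lemma \ref{lem:quad} to $B$ and $y'$, for which $\omega\le N\Lambda^{-4}$. With $t=y'^\T By'$, equation \eqref{eq:cert} and Chebyshev's inequality show that
\[
[B](y')\ge U(y')+t-\Lambda(\omega+\sqrt{\omega t})\ge U(y')-2\Lambda^2\omega
\]
is likely. This proves (v).

Two cells of one unit never both have nonzero weight in $u_R+e$. The hidden entries of $Q$ are therefore $-c_sc_t$. So $W=e^\T x$ has conditional variance $s^2=x^\T Qx=x^\T Q^ox+U(x)$. Moreover, $U(y)=U(y_P)+U(x)+2U(x,f)+U(f)$. On (ii) and (iii),
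\begin{equation}\label{eq:sighat}
\big|N\hat\sigma^2-s^2-\{[B](y)-U(y)\}\big|\le2N\Lambda^{-2},\qquad|N(\hat\theta-\theta)-W|\le\sqrt N\Lambda^{-2}.
\end{equation}
Hence, on (i)--(v), the event $\theta\notin I_N$ implies
\begin{equation}\label{eq:miss}
\rho(x)\le2N^{1/3}\qquad\text{and}\qquad|W|>(z-\Lambda^{-1})\{s^2+N/(2\Lambda)\}^{1/2}.
\end{equation}
Condition on $\F$, and suppose that $\rho(x)\le2N^{1/3}$. If $s^2\ge N/\log N$, Lemma \ref{lem:clt} puts $W/s$ within $N^{-1/6+o(1)}$ of the standard normal law. If $s^2<N/\log N$, Chebyshev's inequality bounds the probability of \eqref{eq:miss} by $K\Lambda/\log N$. So \eqref{eq:miss} has conditional probability at most $\alpha+o(1)$, uniformly in $y$ and in the pilot. This proves honesty.

For Corollary \ref{cor}, the events (i)--(v) for finitely many models are jointly likely. For fixed $y$ the selected model is $\F$-measurable, so the conditional bound on \eqref{eq:miss} applies to it. The claim on length follows from the next paragraph.

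\medskip\noindent\emph{Length.}
Let $y=A\zeta$ as in the theorem. This includes the working model. Every linear form $b^\T y$ is sub-Gaussian with scale $K\|b\|_C$, and $\var(\zeta^\T Y\zeta)\le K\|Y\|_F^2$ for symmetric $Y$. Since $\PP\{y\notin\mathcal Y_N(L)\}\le K/L$, the events (ii)--(iv) have probability tending to one.

With probability tending to one, $\|C^\circ\|\le\lambda$ and no entry of $f$ is truncated. Then $x=A'\zeta$, where $A'$ is $\F$-measurable and $A'A'^\T\preceq C^\circ$. The vector $\zeta$ is independent of $\F$. The argument for (iv) shows that $\rho(x)\le N^{1/4}$ with probability tending to one. Also $\E\sum_aB_{aa}y_a^4\le K\tr B\le KN$. So both checks pass with probability tending to one.

Given $\F$ with $\|C^\circ\|\le\lambda$, the form $\zeta^\T A'^\T QA'\zeta$ has mean at most $\tr(QC^\circ)$ and variance at most $N^{1+o(1)}$. By Lemma \ref{lem:shell}, $s^2\le v+o_P(N)$. The form $y^\T By$ has mean at most $\tr(BC)$ and variance at most $K\|C^{1/2}BC^{1/2}\|\tr(BC)=o(N^2)$. Finally, Lemma \ref{lem:quad} applies to $B$ and $y$ with $\omega=o_P(N)$, so $[B](y)-U(y)=y^\T By+o_P(N)$. By \eqref{eq:sighat} and Lemma \ref{lem:dual},
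\[
\hat\sigma^2\le\{v+\tr(BC)\}/N+o_P(1)\le\sigma_*^2+o_P(1).
\]
This gives the length bound. \qed

\section{Proof of Theorem \ref{thm:loo}}

Write $N\hat\theta_{\rm loo}=w^\T y$. Since $f_i$ does not depend on $T_i$, we have $w\in\mathcal W$. If $T_i=s\ge1$, Gaussian conditioning gives
\[
y_{is}-f_{is}=h_{i,ss}(Gy)_{is},\qquad y_{it}-f_{it}=(y-CGy)_{it}+h_{i,ts}(Gy)_{is}.
\]
If $T_i=0$, then $y_{it}-f_{it}=(y-CGy)_{it}$. Substitute these into $N(\hat\theta_{\rm loo}-\theta)=\sum_{i,t}c_t\xi_{it}(y_{it}-f_{it})$. The result is
\[
w=G(Cu+\tilde\mu),\qquad\tilde\mu_{is}=c_sh_{i,ss}/\pi_s-(h_ic)_s .
\]
Thus $C(w-u)$ agrees with $\tilde\mu$ on $S$. By assumption, $\E\|\tilde\mu-\E\tilde\mu\|^2=o(N)$. The orthogonality in the proof of Lemma \ref{lem:opt} gives
\[
\E\|w-w^*\|_C^2=\E(w-w^*)^\T C(w-u)=\E(w-w^*)^\T(\tilde\mu-\E\tilde\mu).
\]
By the Cauchy--Schwarz inequality and Condition \ref{cond}, the left side is $o(N)$. With \eqref{eq:pyth}, this proves the claim on $\hat\theta_{\rm loo}$. Similarly,
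\[
v=\E\{e^{*\T}C(w-u)\}=\E(w^{*\T}\tilde\mu)=u^\T\E\tilde\mu+o(N),
\]
because $\E\|w^*\|^2\le KN$. This is the stated formula. \qed

\section{Proof of Theorem \ref{thm:prop} and Example \ref{ex:strata}}\label{s:prop}

Put $\Omega=(X_i^\T X_j/p)_{i,j}$ and $D=\diag(\sigma_1^2,\sigma_2^2)$, so that $C=\Omega\otimes\Sigma+I\otimes D$. Almost surely $\max_i|\Omega_{ii}-1|\to0$, which gives Condition \ref{cond}.

\medskip\noindent\emph{The limit of $v/N$.}
We use a standard resolvent argument. For an enrolled unit, let $a_i\in\mathbb R^{2p}$ contain $X_i$ in block $T_i$ and zero in the other block. The posterior covariance of $(\vartheta_1,\vartheta_2)$ is
\[
\Psi=\Big(p\Sigma^{-1}\otimes I_p+\sum_{T_i\ge1}\sigma_{T_i}^{-2}a_ia_i^\T\Big)^{-1}.
\]
Let $\Psi^{(i)}$ omit unit $i$. Let $H_N$ be the $2\times2$ matrix of traces of the blocks $\Psi_{st}$, so that $0\preceq H_N\preceq\Sigma$. We have $(h_i-D)_{st}=X_i^\T\Psi_{st}^{(i)}X_i$. The matrix $\Psi^{(i)}$ is independent of $X_i$ and has norm at most $K/p$. The difference $\Psi^{(i)}-\Psi$ has rank at most one and norm at most $K/p$. The Hanson--Wright inequality \citep{rv} therefore gives
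\[
\PP(\|h_i-D-H_N\|>N^{-1/3})\le K\exp(-N^{1/3}/K).
\]
So $\max_i\|h_i-D-H_N\|\to0$ almost surely, jointly in the covariates and the assignment.

Take block traces in $\Psi^{-1}\Psi=I$ and use the Sherman--Morrison formula. Entry $(t,s)$ of the resulting identity is
\[
1\{t=s\}=(\Sigma^{-1}H_N)_{ts}+\frac1p\sum_{i:T_i=t}\frac{(h_i-D)_{ts}}{h_{i,tt}}.
\]
Hence every limit point of $H_N$ is positive definite and solves \eqref{eq:fixed}.

For uniqueness, let $H,H'$ be two solutions and let $b$ be the least number with $H\preceq bH'$. If $b>1$, then \eqref{eq:fixed} gives $H^{-1}\succ b^{-1}H'^{-1}$, which contradicts the choice of $b$. So $H\preceq H'$, and $H=H'$ by symmetry.

Thus $\max_i\|h_i-D-H\|\to0$ almost surely. By Fubini's theorem and bounded convergence, Theorem \ref{thm:loo} applies for almost every sequence of covariates, and
\begin{equation}\label{eq:vlim}
v/N\to\tr\{\Xi(D+H)\},\qquad\Xi=\diag(1/\pi_1,1/\pi_2)-cc^\T .
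\end{equation}

\medskip\noindent\emph{The limit of $\beta_N(r)/N$.}
For $\ell\ge0$ put
\[
g(\ell)=\sqrt{(\sigma_1^2+\ell\Sigma_{11})(\sigma_2^2+\ell\Sigma_{22})}-\ell\Sigma_{12}
=\tfrac12\min_{b_1b_2=-1}b^\T(D+\ell\Sigma)b .
\]
Almost surely, the smallest eigenvalue $\ell_N$ of $\Omega$ tends to $\ell_\gamma$, and the spectral distribution of $\Omega$ converges to a law whose support starts at $\ell_\gamma$ \citep{mp,silverstein}.

Let $\Gamma_0$ be the $2\times2$ matrix with zero diagonal and off-diagonal entries $g(\ell_N)$, and put $\Gamma=I\otimes\Gamma_0$. Then $C+\Gamma\succeq I\otimes(\ell_N\Sigma+D+\Gamma_0)\succeq0$. So $\beta_N(r)/N\ge2g(\ell_N)$.

For the reverse bound, fix $\epsilon\in(0,1)$ and put $k=\lceil\epsilon N\rceil$. Let $Y$ be $N/k$ times the projection onto eigenvectors for the $k$ smallest eigenvalues of $\Omega$, choosing a uniform subspace in case of ties. By rotational invariance, the range of $Y$ is uniformly distributed. The diagonal entries of the projection therefore have beta distributions, and $\max_i|Y_{ii}-1|\to0$ almost surely. Divide $Y$ by its largest diagonal entry, and add a nonnegative diagonal matrix to obtain $Y'\succeq0$ with unit diagonal. Then $\|Y'\|\le K/\epsilon$, and $\tr(Y'\Omega)/N$ exceeds the $k$th smallest eigenvalue of $\Omega$ by at most $o(1)$.

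If $b_1b_2=-1$, then $B=Y'\otimes bb^\T$ belongs to $\mathcal B$ and
\[
\tr(BC)/N=b^\T\{D+N^{-1}\tr(Y'\Omega)\,\Sigma\}b .
\]
Apply Lemma \ref{lem:dual}, let $N\to\infty$ and then $\epsilon\to0$, and minimize over $b$. This shows that $\beta_N(r)/N\to2g(\ell_\gamma)$ for every $r$. Adding \eqref{eq:vlim} gives \eqref{eq:explicit}, with $\Delta_\gamma=g(\ell_\gamma)-g(0)$.

The variational form shows that $g$ is strictly increasing, which gives the sign of $\Delta_\gamma$. The bound without covariates equals $\tr\{\Xi(D+\Sigma)\}+2g(1)$. It exceeds $\sigma_*^2$ because $\Xi\succeq0$, $H\preceq\Sigma$ and $\ell_\gamma<1$.

\medskip\noindent\emph{Example \ref{ex:strata}.}
The indicator of the cells of one stratum and one arm $t$ is an eigenvector of $M$, with eigenvalue $k^{-1}\E\{n_t/(\sigma_t^2+s_t^2n_t)\}$. It is also an eigenvector of $C$, with eigenvalue $\sigma_t^2+ks_t^2$. This determines $v$.

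Setting all hidden entries of $\Gamma$ to $\sigma_1\sigma_2$ is feasible, so $\beta_N(r)\ge2N\sigma_1\sigma_2$. Conversely, let $Y'$ be $k/(k-1)$ times the projection that centers within strata, and let $b=(\sqrt{\sigma_2/\sigma_1},-\sqrt{\sigma_1/\sigma_2})^\T$. Then $B=Y'\otimes bb^\T$ belongs to $\mathcal B$, has bounded norm, and satisfies $\tr(BC)=2N\sigma_1\sigma_2$. Hence $\beta_N(r)/N\to2\sigma_1\sigma_2$, and the formula follows. \qed

\end{document}
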